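# On the hardness of optimal homotopies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The width of a homotopy between two curves is the length of the longest trajectory followed by a point. We prove that minimizing it is strongly NP-hard, already for two disjoint simple curves in an unweighted triangulated disk, or for two such curves traversed at constant speed on a polyhedral disk. In the usual picture of a man and a dog, it is hard to decide how long the leash must be when both walks are timed in advance. The same holds for the homotopic Fréchet distance under any fixed speed limit. To our knowledge, these are the first hardness results for minimizing a maximum length over the homotopies between two curves on a surface.

If the two walkers may also retrace their steps together, the problem is PSPACE-complete, and optimal solutions can need exponentially many moves. It follows that Homotopy Height, which is in NP on an annulus, is PSPACE-complete on a disk with one strip of triangles attached. The reductions use the leash as a queue of bits, written at one end and erased at the other.

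## 1 Introduction

A homotopy $h$ between two curves $A$ and $B$ determines two families of curves. The intermediate curves $h(\cdot,u)$ interpolate between $A$ and $B$, and the trajectories $h(t,\cdot)$ lead from $A(t)$ to $B(t)$. The largest length in the first family is the *height* of $h$, and the largest length in the second is its *width*. The width measures how far a point must travel during a morph. It is also the length of leash needed by a man and a dog who are at $A(t)$ and $B(t)$ at time $t$, if the leash moves continuously on the surface.

Work on these quantities has produced approximation algorithms, exact algorithms in special cases, and membership in NP, but no hardness proof on surfaces. This article gives one for the problem **Homotopy Width**: given two parametrized curves and a number $H$, is there a homotopy of width at most $H$ between them?

### 1.1 Our results

We show that Homotopy Width is strongly NP-hard for two disjoint simple curves in an unweighted disk (Theorem 5). The result extends to the sphere and to closed curves in an annulus (Proposition 6). It also holds on triangulated disks, and on polyhedral disks with constant-speed curves (Theorem 9). Allowing the curves to be reparametrized with bounded distortion does not help (Corollary 10).

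We then let time run in both directions. This problem is PSPACE-complete, and its shortest solutions can be exponentially long (Theorem 8). As a consequence, Homotopy Height is PSPACE-complete on complexes made of a disk and a single strip (Corollary 11).

These results have two limits. The curves lie in the interior of the surface, where the leash can cross them. Moreover, the speeds of the walkers are constrained. The name "homotopy width" is sometimes used for the homotopic Fréchet distance, where they are free. We do not settle the complexity of that distance, nor that of Homotopy Height on surfaces.

### 1.2 Related work

The width of a homotopy between parametrized curves is a standard tool in Riemannian geometry. It is used to bound lengths of geodesics [2, 13, 15] and to study conjugacy in isometry groups [10].

On the algorithmic side, Chambers et al. [5] compute the homotopic Fréchet distance in the plane with polygonal obstacles in polynomial time. For curves on the boundary of a triangulated disk, Har-Peled, Nayyeri, Salavatipour and Sidiropoulos [8] approximate this distance and the homotopy height within a factor $O(\log n)$.

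Our starting point is the work of Chambers, de Mesmay and Ophelders [6]. They prove that between boundary curves of a disk or an annulus, some optimal homotopy has polynomially many moves, so that both problems are in NP. Later, Biedl et al. [3] obtained fixed-parameter algorithms for homotopy height, and Ophelders and Parsa [14] gave a polynomial algorithm for duals of trees.

Hardness is known for Fréchet distances between two-dimensional objects, such as the moving curves of Buchin, Ophelders and Speckmann [4]. There the difficulty lies in choosing the matching, whereas ours is given. Like them, we use peaks to enforce constraints. Speed limits for the ordinary Fréchet distance were studied by Maheshwari et al. [12], who gave a polynomial algorithm.

### 1.3 Relations to reconfiguration problems

Finding an optimal homotopy is a reachability problem in an exponentially large graph of curves, and many such problems are PSPACE-complete. In [6], this is avoided through monotonicity: no face needs to be swept twice. In our instances, the leash can sweep a region when the man passes and again when the dog passes, but at no moment in between. During that interval the region holds a bit. We use this memory to simulate paths between solutions of a Boolean formula, a problem studied by Gopalan, Kolaitis, Maneva and Papadimitriou [7].

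**Outline of the paper.** Section 2 fixes the model. Section 3 builds the queue and proves its properties. Sections 4 and 5 derive NP-hardness and PSPACE-completeness, and Section 6 treats the variants.

## 2 Preliminaries

**Leashes and moves.** A *combinatorial surface* is a cellularly embedded graph $G$, some of whose faces may be holes. Edges have length one unless stated otherwise. A *flip* across a face that is not a hole replaces a subwalk running along its boundary by the rest of that boundary. A *spike* inserts an edge followed by its reverse into a walk, and an *unspike* deletes such a pair.

A *timed pair* consists of sequences of vertices $A=(a_0,\dots,a_T)$ and $B=(b_0,\dots,b_T)$, the positions of the man and the dog. Between times $t$ and $t+1$, one walker traverses a specified edge and the other waits. A *leash* at time $t$ is a walk from $b_t$ to $a_t$. A *step* takes a leash at time $t$ to one at time $t+1$: the moving walker either adds his edge to the leash or, if he is walking back along the leash, removes it. These are the moves used in [6, 8].

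A *homotopy* between $A$ and $B$ is a sequence of flips, spikes, unspikes and steps from a leash at time $0$ to a leash at time $T$. Its *width* is the length of its longest leash. A *two-way homotopy* may also use inverses of steps. Our results hold whether the first and last leashes are free or prescribed.

**Cross-metric surfaces.** Dually, one considers curves in general position on the surface, and measures length by counting crossings with the dual graph $G^*$; see [6, 11]. Two parametrized curves determine a timed pair through the order of their crossings.

In a generic continuous homotopy, the crossing sequence of $h(t,\cdot)$ changes in three ways. The trajectory may pass over a vertex of $G^*$, it may become tangent to an edge, or one of its endpoints may cross an edge. These events are the flips, the spikes and unspikes, and the steps. Conversely, each move can be realized continuously. Thus the two descriptions give the same minimum width. When we say that $A$ and $B$ are disjoint and simple, we refer to curves in this dual model.

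**Flows.** The *flow* of a leash on a directed edge is the number of times it traverses that edge forwards, minus the number of times it traverses it backwards. This defines a unit flow from the dog to the man. The length of the leash is at least the number of edges with nonzero flow.

## 3 Storing bits in a leash

**Programs.** Fix integers $n\ge1$ and $R\ge2$, and let $N=nR$. For $1\le r\le R$, *round* $r$ is the set of indices $(r-1)n+1,\dots,rn$. A *program* specifies:

- loads $\lambda_j(0),\lambda_j(1)\in\{0,1\}$ for $1\le j\le N$;
- a bound $k_r\in\{0,\dots,n\}$ for each round;
- a set $F_j\subseteq\{0,1\}^2$ of forbidden pairs for each $n<j\le N$.

A *solution* is a vector $y\in\{0,1\}^N$ such that
$$(y_{j-n},y_j)\notin F_j\quad(n<j\le N),\qquad \sum_{j\in\text{round }r}\lambda_j(y_j)\le k_r\quad(1\le r\le R).$$

We turn a program into a disk and a timed pair. Set
$$c=n+1,\qquad g=2c+1,\qquad Q=(n+1)(g+1),\qquad M=Q+3,\qquad H=2M-1.$$
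In particular,
$$Q+M+2=H<2M. \tag{1}$$

**The surface.** A *link* of length $w$ is a path of $w$ edges whose inner vertices have degree two. Place vertices $p_0,\dots,p_N$ from left to right in the plane. Between $p_{j-1}$ and $p_j$, draw the following *gadget*.

```
                         | pendant
          d_j^0 ------ m_j^0
         /                  \
   p_{j-1} ----- z_j ----- p_j
         \                  /
          d_j^1 ------ m_j^1
                         | pendant
```

For $y\in\{0,1\}$, *route* $y$ consists of three links $p_{j-1}d_j^y$, $d_j^ym_j^y$ and $m_j^yp_j$, of lengths $c$, $1+\lambda_j(y)$ and $c$. Its total length is $g+\lambda_j(y)$. We call the second link the *middle link*, and its endpoints *ports*. The *summit* $z_j$ is joined to $p_{j-1}$ and $p_j$ by two *spokes*, which are links of length $M$.

In the outer face, attach a pendant link of length $H-Q$ to each port $m_j^y$. For each round $r$, also attach a pendant link of length $H-ng-k_r$ to $p_{rn}$, above the chain of gadgets. Let $G$ be the resulting plane graph. Its outer face is a hole, so the surface is a disk.

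**The schedule.** Both walkers start at $p_0$. They perform *phases* $j=1,\dots,N+n$, each with four parts.

1. *Write.* If $j\le N$, the man walks along the spokes from $p_{j-1}$ through $z_j$ to $p_j$.
2. *Compare.* If $n<j\le N$, the following happens for each $(\alpha,\beta)\in F_j$. The dog walks from $p_{j-n-1}$ to the port $d_{j-n}^{1-\alpha}$. The man walks from $p_j$ to the port $m_j^{1-\beta}$, and on to the tip of its pendant link. Then both retrace these steps in reverse order.
3. *Erase.* If $j>n$, the dog walks along the spokes from $p_{j-n-1}$ through $z_{j-n}$ to $p_{j-n}$.
4. *Weigh.* If $j=rn\le N$, the man walks to the tip of the pendant link at $p_j$ and back.

The instants at which the man is at a tip are the *pair tests* (part 2) and the *load tests* (part 4). The graph and the schedule have size $O(Nn^2)$, and $H=O(n^2)$.

Gadget $j$ is *stored* from the end of part 1 of phase $j$ until the start of part 3 of phase $j+n$. Let $f_j^y$ be the flow of the current leash on the middle link of route $y$, directed from left to right.

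**Lemma 1.** *Consider a two-way homotopy of width at most $H$. As long as gadget $j$ remains stored, $f_j^0$ and $f_j^1$ do not change, and their sum is $1$.*

*Proof.* While the gadget is stored, both walkers are at distance at least $M$ from $z_j$. By (1), no leash visits $z_j$. Deleting $z_j$ and the edges of the two middle links separates the dog from the man, so $f_j^0+f_j^1=1$.

Spikes and unspikes do not change flows, and no walker ever uses a middle link. A flip can change $f_j^y$ only if it crosses one of the two faces of gadget $j$. Both faces have $z_j$ on their boundary, so the leash would visit $z_j$ just before or just after such a flip. This is impossible. ∎

The *value* of a stored gadget is $y_j=1$ if $f_j^1\ge1$, and $y_j=0$ otherwise. By Lemma 1,
$$f_j^{y_j}\ge1\quad\text{and}\quad f_j^{1-y_j}\le0. \tag{2}$$
This definition makes no assumption on the shape of the leash, which may have loops and self-crossings.

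**Lemma 2.** *In a two-way homotopy of width at most $H$:*

*(a) at the load test of round $r$, the values satisfy $\sum_{j\in\text{round }r}\lambda_j(y_j)\le k_r$;*

*(b) at the pair test for $(\alpha,\beta)\in F_j$, they satisfy $(y_{j-n},y_j)\ne(\alpha,\beta)$.*

*Proof.* At a test, consider a stored gadget $i$. Suppose that neither walker is at a port of route $y_i$ or on the pendant link at $m_i^{y_i}$. By flow conservation, all edges of this route have the same flow, which is positive by (2). The route therefore contributes at least $g+\lambda_i(y_i)$ to the length of the leash.

At the load test, this applies to all $n$ gadgets of round $r$. Adding the pendant link under the man gives
$$H\ge ng+\sum_{j\in\text{round }r}\lambda_j(y_j)+(H-ng-k_r),$$
which proves (a).

At the pair test, gadgets $j-n,\dots,j$ are stored. Suppose that $(y_{j-n},y_j)=(\alpha,\beta)$. Each walker has then entered the route opposite to the value of his gadget, so the observation applies to all $n+1$ gadgets.

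Two further links carry flow. One unit leaves the dog's port, so the flow from that port to $p_{j-n-1}$ is $1-f_{j-n}^{1-\alpha}\ge1$. Similarly, the flow from $p_j$ to $m_j^{1-\beta}$ is $1-f_j^{1-\beta}\ge1$. Including the pendant link, the leash has length at least
$$(n+1)g+2c+(H-Q)=H+n+1,$$
a contradiction. ∎

For the converse, call a leash *standard* if it runs from left to right and follows one route in each gadget between the walkers.

**Lemma 3.** *Suppose that phase $j$ starts with a standard leash. If $j\le N$, choose a value $y_j$ such that the constraints tested in this phase hold. Then the phase can be performed with width at most $H$, ending with a standard leash. The gadgets that remain stored keep their values, and gadget $j$, if it exists, receives the value $y_j$.*

*Proof.* A standard leash through at most $n+1$ gadgets has length at most $Q$. We treat the four parts in turn.

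In part 1, the man extends the leash along the first spoke. When he is at $z_j$, one flip replaces this spoke by route $y_j$ followed by the second spoke, traversed towards $z_j$. He then walks back along the leash to $p_j$. All lengths are at most $Q+M\le H$.

In part 2, a walker shortens the leash by $c$ if his port is on the route that the leash uses, and lengthens it by $c$ otherwise. Until the man reaches his port, the length is at most $Q+2c\le H$. Since $(y_{j-n},y_j)\ne(\alpha,\beta)$, at least one walker shortens the leash. Its length is thus at most $Q$ when both are at their ports, and at most $H$ when the man is at the tip. Reversing these steps restores the standard leash.

In part 3, the dog extends the leash along the first spoke. At the summit, one flip replaces this spoke and the route that follows it by the second spoke. He then walks along the leash to $p_{j-n}$. Again, all lengths are at most $Q+M$.

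In part 4, the standard leash has length at most $ng+k_r$, so adding the pendant link gives at most $H$. ∎

**Proposition 4.** *The timed pair admits a homotopy of width at most $H$ if and only if the program has a solution. In that case, the first and last leashes can be taken to have length zero.*

*Proof.* Given a solution, start with the leash of length zero at $p_0$ and apply Lemma 3 to each phase. Conversely, in a homotopy, each gadget is stored during a single interval, so it has a single value by Lemma 1. These values form a solution by Lemma 2. ∎

## 4 Computing homotopy width is NP-hard

**Theorem 5.** *Homotopy Width is NP-hard for two disjoint simple curves in an unweighted disk, with $H$ written in unary.*

*Proof.* We reduce from Vertex Cover [9]. Take a graph with vertices $1,\dots,n$ and edges $e_1,\dots,e_m$, where $m\ge1$, and an integer $0\le k\le n$. We use $R=m+1$ rounds. In each round, the $i$-th index represents vertex $i$.

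- In round $1$, set $\lambda_j(y)=y$ and $k_1=k$.
- In round $r+1$, set $\lambda_j(y)=1-y$ for the two endpoints of $e_r$, set all other loads to zero, and let $k_{r+1}=1$.
- For all $j>n$, let $F_j=\{(0,1)\}$.

The last condition says that $y_j\le y_{j-n}$. In a solution, each edge has an endpoint with value $1$ in the round of that edge, and hence also in round $1$. So round $1$ describes a vertex cover of size at most $k$. Conversely, repeating the indicator vector of such a cover in every round gives a solution. By Proposition 4, a cover exists if and only if there is a homotopy of width at most $H$.

It remains to draw the curves. Let $\Pi$ be the path formed by all the spokes. With our choice of $F_j$, the man leaves $\Pi$ only on its upper side, towards the ports $m_j^0$ and the pendant links. The dog leaves it only on its lower side, towards the ports $d_j^1$. The union of the two walks is a tree.

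The boundary of a thin neighborhood of this tree is a simple closed curve. Removing small arcs near $p_0$ and $p_N$ leaves an upper and a lower path. They cross $G^*$ in the same sequences as the walks of the man and the dog, respectively. In particular, at $p_{rn}$ the upper path meets the detour of part 2 before that of part 4. We parametrize both paths so that their crossings occur at the scheduled times. ∎

Since widths are integers and $H$ is polynomially bounded, there is no fully polynomial approximation scheme unless P = NP.

**Proposition 6.** *Theorem 5 also holds on the sphere, and for two disjoint simple non-contractible closed curves in an annulus.*

*Proof.* For the sphere, fill in the outer face. Its boundary has length more than $2H$, as the pendant links alone show. A flip across it would therefore involve a leash longer than $H$, so the proofs are unaffected.

For the annulus, add a link of length $2H$ from $p_N$ to $p_0$, so that the upper and lower sides of the chain border two different holes. After the last phase, the walkers traverse this link in alternating steps. This closes up both curves and keeps them disjoint and simple.

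A homotopy of closed curves must end with its initial leash. The one from Proposition 4 extends to such a homotopy, using leashes of length at most one along the new link. Conversely, while both walkers are in the original graph, a leash of length at most $H$ has zero flow on the new link. Hence Lemmas 1 and 2 still apply. ∎

## 5 Two-way homotopies and PSPACE-completeness

The *solution graph* of a Boolean formula has its satisfying assignments as vertices. Two of them are adjacent if they differ in one variable.

**Theorem 7** ([7, Lemmas 3.6 and 3.7]). *It is PSPACE-complete to decide whether two satisfying assignments of a 3-CNF formula are connected in its solution graph. Moreover, there are 3-CNF formulas with $n$ variables and $O(n^2)$ clauses whose solution graphs have a component of diameter $2^{\Omega(n)}$.*

**Theorem 8.** *Given a timed pair in an unweighted disk and $H$ in unary, it is PSPACE-complete to decide whether there is a two-way homotopy of width at most $H$. There are positive instances of size $S$ in which every such homotopy has $2^{S^{\Omega(1)}}$ moves.*

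*Proof.* A time and a leash of length at most $H$ can be stored in polynomial space. We can guess the moves one at a time, so membership follows from Savitch's theorem [1].

For hardness, take a 3-CNF formula with $n$ variables and $m$ clauses, and satisfying assignments $x$ and $x'$. We may assume that $m\ge1$ and that the variables in each clause are distinct. Our program has an initial round, then $n+1$ groups $C_0,\dots,C_n$ of $m$ rounds each, and a final round. In each round, the $i$-th index represents variable $i$.

- In the initial round, a value has load $1$ exactly when it disagrees with $x$, and the bound is $0$. The final round is defined in the same way from $x'$.
- Each group has one round for each clause. A value has load $1$ exactly when it falsifies a literal of that clause. The bound is the number of literals minus one.
- For $1\le i\le n$, *gate* $i$ is the index of variable $i$ in the first round of $C_i$. We set $F_j=\emptyset$ if $j$ is a gate, and $F_j=\{(0,1),(1,0)\}$ otherwise.

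**From a path to a homotopy.** Suppose that the solution graph has a path from $x$ to $x'$. Write $x$ during the first $n$ phases. By Lemma 3, any satisfying assignment can be carried unchanged through the phases of $C_0,\dots,C_n$. This works in either direction, because all moves are reversible.

To follow an edge of the solution graph that changes variable $i$, move to the start of the phase of gate $i$, and perform that phase with the new value. Once the assignment is $x'$, continue to the end of the schedule. The resulting two-way homotopy has width at most $H$, and its first and last leashes have length zero.

**From a homotopy to a path.** Consider a two-way homotopy of width at most $H$. Let $\tau$ and $\tau'$ be the times of the initial and final load tests. Keep only the portion that ends at the first visit to $\tau'$ and starts at the last visit to $\tau$ before that.

For $n\le j\le N+1$, let $I_j$ be the closed time interval from the end of part 1 to the start of part 3 of phase $j$. It may be a single instant. Let $J_j$ be the open interval between $I_j$ and $I_{j+1}$. Gadgets $j-n+1,\dots,j$ are stored throughout $I_j\cup J_j\cup I_{j+1}$. At a time in $J_j$, their values define the *current assignment*.

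By Lemma 1, this assignment cannot change before the homotopy reaches $J_{j-1}$ or $J_{j+1}$. To pass between $J_{j-1}$ and $J_j$, the homotopy must visit every instant of $I_j$, with the values of gadgets $j-n,\dots,j$ fixed. Unless $j$ is a gate, Lemma 2(b) gives $y_{j-n}=y_j$. Thus the current assignment changes only at gates, and gate $i$ can change only variable $i$.

The instants $I_j$ of the gates divide $[\tau,\tau']$ into $n+1$ zones. Each zone contains all the clause tests of one group. Call a maximal stay in a zone a *traversal* if it enters at one end and leaves at the other. During a traversal the current assignment is constant, and it satisfies every clause by Lemma 2(a).

The first stay is a traversal with assignment $x$, and the last is a traversal with assignment $x'$. Between two consecutive traversals, every stay leaves its zone by the end at which it entered. Only one gate is used in that period, so the two assignments differ in at most one variable. We obtain a path from $x$ to $x'$ in the solution graph.

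The length of this path is at most the number of moves. The reduction has polynomial size, so the second part of Theorem 7 gives the lower bound. ∎

## 6 Variants

### 6.1 Triangulated and polyhedral surfaces

The faces of $G$ are large. We now show that neither this nor the discrete model is responsible for the hardness.

**Theorem 9.** *Theorems 5 and 8 hold for unweighted triangulated disks. Homotopy Width is also NP-hard for two disjoint simple polygonal curves, each parametrized at constant speed, on a piecewise Euclidean disk made of unit squares and unit equilateral triangles.*

*Proof.* Delete the summits and the interiors of the spokes from $G$, and call the result the *ground graph*. In each gadget, the two routes form a cycle. Attach to this cycle a cylinder of height $M$ tiled by unit squares. Close its top with a *cap*, made of one equilateral triangle per edge, all sharing an apex $z_j$. Finally, attach a ring of unit squares along the outer boundary walk of the ground graph.

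This gives a piecewise Euclidean disk $\Sigma$. Adding a diagonal to every square, and giving all edges length one, gives the triangulated disk. In the schedule, we replace each spoke by a vertical path followed by an edge to the apex.

In both metrics, collapsing the cylinders and the outer ring retracts the complement of the caps onto the ground graph without increasing lengths. Every cap is at distance $M$ from the ground graph.

Consider a homotopy, possibly two-way, of width less than $H+1=2M$. Define $f_j^y$ as the algebraic intersection number of the leash with the following arc. It starts on cap $j$, descends the cylinder, crosses an edge of the middle link of route $y$, and continues to the boundary of $\Sigma$.

While gadget $j$ is stored, the leash avoids its cap and no walker crosses this arc. Hence Lemma 1 holds. At a test, both walkers are on the ground graph, so the leash avoids all caps. Its retraction is no longer and has the same numbers $f_j^y$. The lower bounds in Lemma 2 are integers, so that lemma holds too.

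In Lemma 3, only the flips need to be replaced. With the man at the apex, let the leash follow the chosen route up to a point $q$, climb vertically, and go straight to the apex. Slide $q$ along the route. The Euclidean length stays at most $Q+M+1$.

In the triangulation, we advance $q$ by one edge as follows. Flip a triangle of the cap, and then push the new horizontal edge down its column of squares. Each square takes two flips and temporarily costs at most one more edge. The length stays at most $Q+M+2=H$. The dog is treated symmetrically. This proves the claims for triangulations.

On the Euclidean disk, the instances of Theorem 5 therefore have minimum width at most $H$ or at least $H+1$. If each curve is changed by a homotopy of width $\delta$, the minimum width changes by at most $2\delta$, by concatenation of homotopies. It thus suffices to make the curves disjoint, simple and of constant speed by homotopies of width $O(\varepsilon)$, for a small constant $\varepsilon$.

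First push them to opposite sides of the tree formed by their union, as in Theorem 5, and let them advance slowly during the pauses. Next, divide time into $K$ equal intervals, with $K$ polynomially large, so that each curve travels at most $\varepsilon$ in each interval. Lengthen every resulting piece to $2\varepsilon$, up to a relative error of $K^{-2}$. To do so, insert a zigzag in a small flat disk that meets the curves only in one segment of that piece. These disks can be chosen disjoint and of inverse polynomial radius, so polynomially many segments suffice.

At constant speed, each walker is now always on the scheduled piece or an adjacent one. Straightening the zigzags and sliding along at most two pieces returns to the previous parametrized curve, by a homotopy of width $O(\varepsilon)$. ∎

### 6.2 Homotopic Fréchet distance with speed limits

Let $A$ and $B$ be parametrized by $[0,1]$, and let $\kappa\ge1$ be an integer. Their *homotopic Fréchet distance with speed limit $\kappa$* is the least width of a homotopy between $A$ and $B\circ\sigma$. Here $\sigma$ ranges over the increasing homeomorphisms of $[0,1]$ such that $\sigma$ and $\sigma^{-1}$ are $\kappa$-Lipschitz. We encode crossing times in binary.

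**Corollary 10.** *For every fixed $\kappa$, computing this distance is NP-hard for disjoint simple curves in an unweighted cross-metric disk.*

*Proof.* In Theorem 5, schedule the $i$-th of the $T$ steps at time $t_i=(2\kappa)^{i-T-1}$. A reparametrization moves a step of the dog from $t_i$ to a time in $[t_i/\kappa,\kappa t_i]$. This interval contains no other $t_{i'}$, and the dog's own steps stay in order. Every allowed reparametrization therefore gives the same timed pair. ∎

Our reduction needs some speed limit. Without one, the dog can stay close to the man, so that the queue never fills.

### 6.3 Homotopy height beyond surfaces

Flips, spikes and unspikes make sense for closed walks in any two-dimensional cell complex. As in [6], Homotopy Height asks whether two closed walks are connected by such moves through walks of length at most a given bound.

**Corollary 11.** *Homotopy Height, with edge lengths and bound in unary, is PSPACE-complete on complexes obtained by attaching one strip of triangles to a disk along its two sides. Optimal homotopies in such complexes of size $S$ can require $2^{S^{\Omega(1)}}$ moves.*

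*Proof.* Membership is proved as before. For hardness, take an instance from Theorem 8. For each time $t$, add an edge $e_t$ of length $H+1$ from $a_t$ to $b_t$, and call it a *rung*. For each step, add a triangle bounded by $e_t$, $e_{t+1}$ and the edge traversed in that step. These triangles form a strip attached along $A$ and $B$. The rungs $e_0$ and $e_T$ are loops, and we ask for a homotopy of height at most $2H+1$ between them.

Every move preserves the signed number of traversals of rungs, which is initially $1$. A closed walk of length at most $2H+1$ cannot traverse rungs twice. Each intermediate curve therefore consists of one rung $e_t$ and a leash of length at most $H$ at time $t$.

Moves in the disk modify only the leash. A flip across a triangle of the strip exchanges $e_t$ and $e_{t+1}$, and adds or removes the corresponding edge at one end of the leash. This is exactly a step or its inverse. The homotopies in question are thus the two-way homotopies of width at most $H$ whose first and last leashes have length zero. Both claims follow from Theorem 8. ∎
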